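\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dfg}{\mathsf{D}^{\mathrm{fg}}}
\newcommand{\ot}{\otimes^{\mathbb{L}}}
\newcommand{\dq}{/\!\!/}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gl}{gldim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Idempotent subrings and stratifying ideals]{Idempotent subrings of finite global dimension and stratifying ideals}
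\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a semiperfect noetherian basic ring of finite global dimension and $e\in R$ an idempotent. Klapproth studied the global dimension of $\Gamma_e:=(1-e)R(1-e)$ when $R/\langle 1-e\rangle$ is artinian. We extend his results to a class of quotients which includes all fully bounded noetherian rings, and so all noetherian PI rings. For $e$ primitive we prove that $\Gamma_e$ has finite global dimension if and only if $\langle 1-e\rangle$ is a stratifying ideal, and that this is detected by finitely many $\Tor$ groups, whose number we determine exactly. For arbitrary $e$ we characterize when all idempotent subrings between $\Gamma_e$ and $R$ have finite global dimension. The main tool is an amplitude theorem for noncommutative DG rings. We also disprove a conjecture of Ingalls and Paquette on Yoneda rings of acyclic idempotents.
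\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a semiperfect noetherian basic ring and $e\in R$ an idempotent. Put
\[
\Gamma_e:=(1-e)R(1-e),\qquad A_e:=R/\langle 1-e\rangle,\qquad S_e:=eR/\rad eR,
\]
and let $Y_e:=\Ext^*_R(S_e,S_e)$ be the Yoneda ring. For $R$ of finite global dimension we consider three questions:
\begin{enumerate}
\item If $e$ is primitive, when is $\gl\Gamma_e$ finite?
\item When do all idempotent subrings sandwiched between $\Gamma_e$ and $R$ have finite global dimension?
\item When does $\gl\Gamma_e<\infty$ force $\gl Y_e<\infty$?
\end{enumerate}

Ingalls and Paquette \cite{IP1} showed that $\gl\Gamma_e$ is finite if $S_e$ is self-orthogonal, that is, if $\Ext^k_R(S_e,S_e)=0$ for $k\geq1$. They conjectured a converse for $e$ primitive with $\Ext^1_R(S_e,S_e)=0$. Klapproth proved this in a stronger form \cite[Corollary 3.6]{Kla}: if $e$ is primitive, $A_e$ is artinian, and both $\Ext^k_R(S_e,S_e)$ and $\Tor_k^{\Gamma_e}(eR(1-e),(1-e)Re)$ vanish for large $k$, then $S_e$ is self-orthogonal. He also answered question (2) for artinian $A_e$, where the condition is that $Y_e$ is directed \cite[Corollary 3.11]{Kla}.

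Both conclusions fail when $A_e$ is not artinian, already for orders over power series rings (Example \ref{ex:order}). We show that the property which persists is that $\langle 1-e\rangle$ is \emph{stratifying} in the sense of \cite{CPS}. We allow $A_e$ to be \emph{admissible}, which means that it has the Artin--Rees property and satisfies a form of the condition $\chi$ of \cite{AZ}; see Definition \ref{def:admissible}. Every semiperfect fully bounded noetherian ring is admissible. This covers artinian rings, rings module-finite over a noetherian centre and noetherian PI rings. Factor rings of complete Artin--Schelter regular local rings are admissible too.

\begin{introtheorem}[Cf.\ Theorem \ref{thm:stratifying}]\label{intro:one}
Let $e$ be primitive and let $d:=\sup\{k\mid\Ext^k_R(S_e,S_e)\neq0\}$ be finite. Assume that $A_e$ is admissible or that $d\leq3$. The following are equivalent:
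\begin{enumerate}
\item $\Tor_k^{\Gamma_e}(eR(1-e),(1-e)Re)=0$ for some $d-1$ consecutive integers $k\geq1$.
\item $\Tor_k^{\Gamma_e}(eR(1-e),(1-e)Re)=0$ for all large $k$.
\item The ideal $\langle 1-e\rangle$ is stratifying.
\end{enumerate}
In this case $A_e$ has global dimension $d$ and $Y_e$ is its Yoneda ring. If $\gl R<\infty$, the three conditions are also equivalent to $\gl\Gamma_e<\infty$.
\end{introtheorem}

For $d\leq1$ condition (1) is empty. An artinian local ring of finite global dimension is a skew field, so the theorem contains \cite[Corollary 3.6]{Kla}. Condition (1) strengthens that result in the artinian case as well, and $d-1$ cannot be replaced by $d-2$ (Example \ref{ex:sharp}).

For question (2), recall that the $\Ext^{>0}$-quiver of $S_e$ has the simple summands of $S_e$ as vertices, and an arrow $S\to S'$ whenever $\Ext^k_R(S,S')\neq0$ for some $k\geq1$.

\begin{introtheorem}[Cf.\ Theorem \ref{thm:sandwiched}]\label{intro:two}
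Let $\gl R<\infty$ and let $A_e$ be admissible. Decompose $e=\varepsilon_1+\dots+\varepsilon_t$ according to the strongly connected components of the $\Ext^{>0}$-quiver of $S_e$. Then all idempotent subrings sandwiched between $\Gamma_e$ and $R$ have finite global dimension if and only if, for every $a$, the ideal $\langle1-\varepsilon_a\rangle$ is stratifying and all idempotent subrings of $A_{\varepsilon_a}$ have finite global dimension.
\end{introtheorem}

For artinian $A_e$ the rings $A_{\varepsilon_a}$ turn out to be skew fields, which gives back \cite[Corollary 3.11]{Kla}. Concerning question (3), Ingalls and Paquette conjectured that it suffices for the $\Ext^1$-quiver of $S_e$ to be acyclic \cite[Conjecture 4.7]{IP2}. Example \ref{ex:counter} refutes this.

Both theorems rest on Theorem \ref{thm:amplitude}, which implies that a noetherian local DG ring with bounded homology, perfect residue module and admissible $H_0$ is an ordinary ring. For DG algebras over a commutative noetherian local ring which surjects onto $H_0$, this follows from J{\o}rgensen's amplitude inequality \cite[Theorem A]{Jor}. His proof uses localization and the new intersection theorem, which are not available here. We use local duality in the spirit of \cite{VdB}, together with the fact that a complex of $H_0$-modules is a retract of its coinduction. For ordinary rings, the Gorenstein properties needed along the way go back to \cite{SZ} in the PI case and to \cite{Teo} in the fully bounded case.

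We have not been able to remove the admissibility hypothesis from Theorem \ref{intro:one} for $d\geq4$, or from Theorem \ref{intro:two}. We know of no counterexample without it.

\section{Preliminaries and notations}

Noetherian means left and right noetherian, and modules are right modules unless stated otherwise. Semiperfect rings are taken to be basic. As in \cite{Kla} we put $m(M,M'):=\sup\{k\mid\Ext^k_R(M,M')\neq0\}$. An ideal $RfR$ with $f^2=f$ is \emph{stratifying} if $Rf\otimes_{fRf}fR\to R$ is injective and $\Tor_k^{fRf}(Rf,fR)=0$ for $k\geq1$.

A bimodule over noetherian rings is \emph{noetherian} if it is finitely generated on both sides. We often use Lenagan's lemma \cite[4.1.6]{MR}: a noetherian bimodule of finite length on one side has finite length on the other.

For a semiperfect noetherian ring $A$ we write $J:=\rad A$ and $K:=A/J$. A module is \emph{$J$-torsion} if each element is annihilated by a power of $J$, or equivalently if it is a union of submodules of finite length.

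\begin{definition}\label{def:admissible}
A semiperfect noetherian ring $A$ is \emph{admissible} if $A$ and $A^{\op}$ satisfy the following conditions.
\begin{itemize}
\item[(AR)] The injective envelope of $K$ is $J$-torsion.
\item[($\chi$)] For every noetherian $A$-bimodule $B$ and every $i$, the left $A$-module $\Ext^i_A(K,B)$ has finite length.
\end{itemize}
\end{definition}

The left module in ($\chi$) is a subquotient of some $B^r$, so it is always finitely generated. If ($\chi$) holds, it remains true when $K$ is replaced by any module of finite length.

\begin{proposition}\label{prop:admissible}
Let $A$ be semiperfect and noetherian.
\begin{enumerate}
\item If $A$ is fully bounded, then it is admissible.
\item If $A$ is $J$-adically complete, $\gl A<\infty$, and $\Ext^*_A(K,A)$ and $\Ext^*_{A^{\op}}(K,A)$ have finite length, then $A$ is admissible.
\item If $A$ is admissible, then so are its factor rings and idempotent subrings.
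\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry we only treat one side.

(1) Over a fully bounded noetherian ring, a finitely generated module with essential socle has finite length \cite{Jat}. This gives (AR). We also use that finitely generated torsion modules over a prime factor ring of $A$ are unfaithful \cite[Chapter 9]{GW}.

Call a noetherian bimodule $B$ good if all $\Ext^i_A(K,B)$ have finite length. If two terms of a short exact sequence are good, so is the third. Suppose that $B$ is not good. By noetherian induction we may assume that all its proper quotients are good, and then every non-zero sub-bimodule has the same two properties. So by \cite[Chapter 8]{GW} we may assume that the left and right annihilators $P$ and $P'$ of $B$ are prime, and that $B$ is torsionfree over $A/P$ and over $A/P'$. Bimodules of finite length are good, so $J\not\subseteq P'$.

Let $C$ and $C'$ be the Goldie quotient rings of $A/P$ and $A/P'$. The left $C$-module $W:=C\otimes_{A/P}B$ has finite length. Regular elements of $A/P'$ act on it injectively, hence bijectively, so $W$ is a right $C'$-module. By Lenagan's lemma each $\Tor_j^A(K,A/P')$ is annihilated on the right by a power of $J$, and hence by a regular element of $A/P'$. Thus $K\ot_AC'=0$. For $U:=\Ext^i_A(K,B)$ we get $C\otimes_{A/P}U\cong\Ext^i_A(K,W)=0$. So $U$ is torsion, hence unfaithful, and $cU=0$ for some regular $c\in A/P$.

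Therefore the inclusion $cB\subseteq B$ induces zero on $\Ext^i_A(K,-)$. As $cB\cong B$, the module $B/cB$ is torsion over $A/P'$, so $BI\subseteq cB$ for a non-zero ideal $I$ of $A/P'$. Then $BI\subseteq B$ also induces zero, and $U$ embeds into $\Ext^i_A(K,B/BI)$ as a left module. Since $B/BI$ is good and $i$ was arbitrary, $B$ is good. This is a contradiction.

(2) We have $\RHom_A(K,B)\cong B\ot_A\RHom_A(K,A)$, and each $\Tor^A_j(B,K)$ has finite length by Lenagan's lemma. This gives ($\chi$).

For (AR) we use Chevalley's argument. Let $I'$ be a right ideal, choose a surjection $\phi\colon A^r\to I'$ and put $L_t:=\phi^{-1}(J^t)\supseteq A^rJ^t$. For each $s$ the images of the $L_t$ in $A^r/A^rJ^s$ stabilize, and the stable images form a surjective inverse system. By completeness, every element of the stable image for $s=1$ lifts to $\bigcap_tL_t=\ker\phi$. Hence $I'\cap J^t\subseteq I'J$ for large $t$. If now $A/I$ has essential socle $I'/I$, then $(J^t+I)/I$ meets this socle trivially, so $J^t\subseteq I$.

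(3) Let $A'$ be a factor ring and $K':=A'/\rad A'$. Condition (AR) is clear. For a noetherian $A'$-bimodule $B$ consider the spectral sequence
\[
E_2^{p,q}=\Ext^p_{A'}(\Tor_q^A(K',A'),B)\Longrightarrow\Ext_A^{p+q}(K',B),
\]
in which the $\Tor$ modules have finite length. The term $E_2^{p,0}=\Ext^p_{A'}(K',B)$ supports no differentials and receives them only from columns $p'<p$. So ($\chi$) follows by induction on $p$.

Now let $A'=gAg$ and $K'=gKg$. The injective envelope of $K'$ is $Eg$, where $E$ is the injective envelope of $gK$, so (AR) holds. For a noetherian $A'$-bimodule $B$, the $A$-bimodule $\tilde B:=Ag\otimes_{A'}B\otimes_{A'}gA$ is noetherian and $g\tilde Bg=B$. We have $\RHom_{A'}(K',\tilde Bg)\cong\RHom_A(K'\ot_{A'}gA,\tilde B)$, and each homology module of $K'\ot_{A'}gA$ has finite length by Lenagan's lemma. So each $\Ext^i_{A'}(K',\tilde Bg)$ has finite length over $A$. Multiplying by $g$ on the left gives ($\chi$).
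\end{proof}

Part (2) applies, for example, to Iwasawa algebras of torsionfree $p$-adic analytic pro-$p$ groups \cite{Ven}.

We turn to DG rings. A DG ring $\Lambda$ is graded homologically, has $\Lambda_i=0$ for $i<0$, and comes with orthogonal idempotents $e_1,\dots,e_n\in\Lambda_0$ of sum $1$, called \emph{vertices}. By an idempotent of $\Lambda$ we mean a sum of vertices. For a DG module $X$ we write $\sup X$ and $\inf X$ for the supremum and infimum of the degrees of its non-zero homology, and call $X$ \emph{bounded} if it has only finitely many such degrees. We call $\Lambda$ \emph{discrete} if $H_i\Lambda=0$ for $i>0$.

We say that $\Lambda$ is \emph{noetherian} if $A:=H_0\Lambda$ is semiperfect noetherian, the vertices are primitive in $A$, and each $H_i\Lambda$ is a noetherian bimodule. Assume this, and regard $A$-modules as DG modules via $\Lambda\to A$. Let $\Dfg(\Lambda)\subseteq\D(\Lambda)$ consist of those $X$ with $\inf X>-\infty$ and all $H_iX$ finitely generated. The following facts and their left-handed versions are standard.
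\begin{itemize}
\item[(P1)] Each $X\in\Dfg(\Lambda)$ has a minimal semi-projective resolution. In it $e_j\Lambda[i]$ occurs finitely often, and it occurs if and only if $\Tor_i^\Lambda(X,Ke_j)\neq0$, if and only if $\Ext^i_\Lambda(X,e_jK)\neq0$. In particular $X\ot_\Lambda K=0$ implies $X=0$.
\item[(P2)] Such an $X$ is perfect if and only if $\pdim X:=\sup(X\ot_\Lambda K)<\infty$. In this case $X^*:=\RHom_\Lambda(X,\Lambda)$ satisfies $\inf X^*\geq-\pdim X$. Moreover $\RHom_\Lambda(X,Y)\cong Y\ot_\Lambda X^*$ and $\sup(X\ot_\Lambda Y)\leq\pdim X+\sup Y$ for all right, respectively left, DG modules $Y$.
\item[(P3)] If $a=\inf X$ and $b=\inf Y$ are finite, then $\inf(X\ot_\Lambda Y)\geq a+b$ and $H_{a+b}(X\ot_\Lambda Y)\cong H_aX\otimes_AH_bY$.
\end{itemize}
By (P1), $\Tor_i^\Lambda$ of two noetherian bimodules is a noetherian bimodule. By Lenagan's lemma it has finite length if one of the two has.

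The number $\pdim K=\sup(K\ot_\Lambda K)$ is the same on both sides. If it is finite, every bounded $X\in\Dfg(\Lambda)$ is perfect, with $\pdim X\leq\pdim K+\sup X$. We call a noetherian DG ring \emph{regular} if it is bounded and $\pdim K<\infty$. For a ring this means finite global dimension, and $\gl A=\pdim K$ \cite[Proposition 2.2]{IP1}.

\begin{lemma}\label{lem:top}
Let $Y$ be a perfect left DG module with $p=\pdim Y$, and let $s=\sup X$ be finite. If $H_sX$ has a submodule $S$ with $\Tor_p^\Lambda(S,Y)\neq0$, then $\sup(X\ot_\Lambda Y)=s+p$. This holds in particular if $A$ is local, $Y\neq0$ and $H_sX$ has finite length.
\end{lemma}

\begin{proof}
The cone $C$ of $S[s]\to X$ has $\sup C\leq s$. By (P2), $\Tor_{s+p+1}^\Lambda(C,Y)=0$, so $\Tor_p^\Lambda(S,Y)$ embeds into $\Tor^\Lambda_{s+p}(X,Y)$. The other inequality is (P2).
\end{proof}

Let $f$ be an idempotent of $\Lambda$. View $\Lambda$ as a DG category whose objects are the vertices, and replace it by a resolution which is flat over $\mathbb Z$. The \emph{derived quotient} $\Lambda\dq f$ is obtained by freely adjoining a contracting homotopy for each vertex of $f$; these vertices are then discarded. By \cite[1.3, 1.6.2 and 3.1]{Dri} there is a triangle of DG bimodules
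\begin{equation}\label{eq:triangle}
\Lambda f\ot_{f\Lambda f}f\Lambda\longrightarrow\Lambda\longrightarrow\Lambda\dq f\longrightarrow,
\end{equation}
restriction $\D(\Lambda\dq f)\to\D(\Lambda)$ is fully faithful, and $(\Lambda\dq f)\dq g\simeq\Lambda\dq(f+g)$ for $g$ orthogonal to $f$. In particular $H_0(\Lambda\dq f)=A/AfA$, and $\Ext$ groups between its modules can be computed over $\Lambda$.

\begin{lemma}\label{lem:corner}
If $\Lambda$ is noetherian, so are $f\Lambda f$ and $\Lambda\dq f$. If $\Lambda$ is regular, then $f\Lambda f$ is regular if and only if $\Lambda\dq f$ is bounded, if and only if $\Lambda\dq f$ is regular.
\end{lemma}

\begin{proof}
For a noetherian $A$-module $M$ the $fAf$-module $Mf$ is noetherian, because $N=NAf$ for every submodule $N\subseteq Mf$. So $f\Lambda f$ is noetherian, and the homology modules of the first term of \eqref{eq:triangle} are noetherian bimodules. Hence $\Lambda\dq f$ is noetherian.

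Let $\Lambda$ be regular. The last two conditions are equivalent by (P1) and full faithfulness. If $f\Lambda f$ is regular, then $\Lambda f$ is perfect over it, and \eqref{eq:triangle} shows that $\Lambda\dq f$ is bounded. Conversely, let $\Lambda\dq f$ be bounded. Tensoring \eqref{eq:triangle} on both sides with the perfect module $K$ shows that $Kf\ot_{f\Lambda f}fK$ is bounded. So $f\Lambda f$ is regular.
\end{proof}

For the ring $R$ we choose the vertices so that $e$ is a sum of them, and put $\Lambda_e:=R\dq(1-e)$. By \eqref{eq:triangle} (cf.\ \cite[Corollary 4.2.3]{Boo}) we have $H_0\Lambda_e=A_e$ and
\begin{equation}\label{eq:homology}
H_{k+1}\Lambda_e\cong\Tor_k^{\Gamma_e}(eR(1-e),(1-e)Re)\quad\text{for }k\geq1,
\end{equation}
and $\langle1-e\rangle$ is stratifying if and only if $\Lambda_e$ is discrete. A simple summand $S$ of $S_e$ has projective dimension $m(S,S_e)$ over $\Lambda_e$. The modules $H_i\Lambda_e$ are the modules $X_i$ which \cite[Construction 2.1]{Kla} produces from $eR$.

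\section{The amplitude theorem}

In this section $\Lambda$ is a noetherian DG ring and $A=H_0\Lambda$. We assume that $d:=\pdim K$ is finite. First, a long enough gap in the homology of $\Lambda$ forces it to be bounded.

\begin{lemma}\label{lem:gap}
Let $s\geq0$. If $H_i\Lambda=0$ for $s<i<s+d$, then $\sup\Lambda\leq s$.
\end{lemma}

\begin{proof}
We have $\pdim\tau_{\leq s}\Lambda\leq s+d\leq\inf\tau_{>s}\Lambda$. By (P2) and (P3) this gives $\Ext^1_\Lambda(\tau_{\leq s}\Lambda,\tau_{>s}\Lambda)=0$, so $\tau_{>s}\Lambda$ is a direct summand of $\Lambda$. Thus $(\tau_{>s}\Lambda)\ot_\Lambda K$ is a summand of $K$ with homology only in positive degrees. It is therefore zero, and $\tau_{>s}\Lambda=0$ by (P1).
\end{proof}

The next lemma is the only place, apart from Lemma \ref{lem:duality}(2), where (AR) is needed.

\begin{lemma}\label{lem:torsion}
Let $A$ satisfy \textup{(AR)} and let $Y\in\D(A)$ be bounded with $J$-torsion homology. Then $\inf Y\geq\inf\RHom_A(K,Y)$.
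\end{lemma}

\begin{proof}
By (AR), injective envelopes of $J$-torsion modules are $J$-torsion. Let $I$ be a minimal injective resolution of $Y$. Each $I_j$ is the injective envelope of its cycles, which are an extension of $H_jY$ by a quotient of $I_{j+1}$. By descending induction all $I_j$ are $J$-torsion. By minimality $\Hom_A(K,I)$ has zero differential, and $\Hom_A(K,I_j)\neq0$ whenever $I_j\neq0$.
\end{proof}

Let $E_0$ be the injective envelope of $K$ over $A$, which is an injective cogenerator. By Brown representability there is $E\in\D(\Lambda)$ with $\Hom_{\D(\Lambda)}(X,E)\cong\Hom_A(H_0X,E_0)$ naturally in $X$. Then $H_{-i}E\cong\Hom_A(H_i\Lambda,E_0)$. For a perfect left DG module $L$ we have $E\ot_\Lambda L\cong\RHom_\Lambda(L^*,E)$, and hence
\begin{equation}\label{eq:duality}
\Tor_j^\Lambda(E,L)\cong\Hom_A(\Ext^j_{\Lambda^{\op}}(L,\Lambda),E_0).
\end{equation}

\begin{lemma}\label{lem:duality}
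Let $\Lambda$ be regular, let $A$ be admissible and suppose that $\pdim S=d$ for every simple right $A$-module $S$.
\begin{enumerate}
\item The homology modules of $\RHom_\Lambda(K,A)$ and of $\RHom_{\Lambda^{\op}}(K,\Lambda)$ have finite length as left, respectively right, $A$-modules.
\item $E$ is bounded with $J$-torsion homology, and $\inf E=-\sup\Lambda$.
\item If $L$ is a bounded left DG module with homology of finite length, then $\inf(E\ot_\Lambda L)\geq\inf L+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a noetherian $A$-bimodule $B$ we have $\RHom_\Lambda(K,B)\cong\RHom_A(K\ot_\Lambda A,B)$, and each $\Tor_j^\Lambda(K,A)$ has finite length. So each $\Ext^i_\Lambda(K,B)$ has finite length by ($\chi$). The same holds on the other side. Finally, $\Lambda$ is a finite extension of shifts of the noetherian bimodules $H_i\Lambda$.

(2) Let $B=H_i\Lambda$ and $\phi\in\Hom_A(B,E_0)$. By (AR), $\phi$ vanishes on some $BJ^t$. By Lenagan's lemma $B/BJ^t$ has finite length on the left, so $J^uB\subseteq BJ^t$ for some $u$. Thus $\phi J^u=0$. The other claims hold because $E_0$ is a cogenerator.

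(3) Put $Z:=\RHom_{\Lambda^{\op}}(K,\Lambda)$. Then $Z\ot_\Lambda K\cong\RHom_{\Lambda^{\op}}(K,K)$ has supremum $0$. By (1) the top homology of $Z$ contains a simple module $S$, and $\Tor_d^\Lambda(S,K)\neq0$ by assumption. Lemma \ref{lem:top} gives $\sup Z=-d$. By \eqref{eq:duality} we get $\inf(E\ot_\Lambda K)\geq d$. The claim follows because $L$ is a finite extension of shifts $S'[i]$ with $S'$ simple and $i\geq\inf L$.
\end{proof}

\begin{theorem}\label{thm:amplitude}
Let $\Lambda$ be a regular DG ring with $A=H_0\Lambda$ admissible. If all simple right $A$-modules have the same projective dimension over $\Lambda$, for instance if $A$ is local, then $\Lambda$ is discrete.
\end{theorem}

\begin{proof}
Consider the complexes of right $A$-modules
\[
Y:=E\ot_\Lambda A\qquad\text{and}\qquad Y':=\RHom_\Lambda(A,Y).
\]
By (P3) and Lemma \ref{lem:duality}(2) we have $\inf Y=-\sup\Lambda$. So we must show $\inf Y\geq0$.

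Both complexes are bounded, since $A$ is perfect over $\Lambda$ on either side. We claim that their homology is $J$-torsion. The functors $\Tor_j^\Lambda(-,A)$ and $\Ext^j_\Lambda(A,-)$ on $A$-modules commute with filtered colimits. They send a simple module $S$ to $\Tor_j^\Lambda(S,A)$ and $\Hom_K(\Tor_j^\Lambda(A,K),S)$, which are annihilated by a power of $J$ by Lenagan's lemma. So both functors preserve $J$-torsion modules, and the claim follows from Lemma \ref{lem:duality}(2).

Put $L:=A\ot_\Lambda K^*\cong\RHom_\Lambda(K,A)$. This complex is bounded with $\inf L\geq-d$, and its homology has finite length by Lemma \ref{lem:duality}(1). By adjunction and (P2),
\[
\RHom_A(K,Y')\cong\RHom_\Lambda(K,Y)\cong E\ot_\Lambda A\ot_\Lambda K^*\cong E\ot_\Lambda L.
\]
Lemma \ref{lem:duality}(3) shows that the infimum of this complex is at least $0$. Hence $\inf Y'\geq0$ by Lemma \ref{lem:torsion}.

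Finally, $Y$ is a complex of $A$-modules, so there is a unit morphism $Y\to Y'$. Its composite with the morphism $Y'\to\RHom_\Lambda(\Lambda,Y)=Y$ induced by $\Lambda\to A$ is the identity. So $H_iY$ embeds into $H_iY'$ for all $i$, and $\inf Y\geq0$.
\end{proof}

In low dimension no hypothesis on $A$ beyond being local is required.

\begin{proposition}\label{prop:three}
Let $\Lambda$ be regular with $A$ local and $d\leq3$. Then $\Lambda$ is discrete.
\end{proposition}

\begin{proof}
Suppose $s:=\sup\Lambda\geq1$ and put $N:=H_s\Lambda$. For $j\geq0$, the triangle $N[s]\to\Lambda\to\tau_{<s}\Lambda\to$ gives a surjection $\Tor^\Lambda_{j+s+1}(K,\tau_{<s}\Lambda)\to\Tor_j^\Lambda(K,N)$. By (P2) its source vanishes for $j\geq d-1$. So $\pdim N\leq1$ as a left module, and there is a triangle $\Lambda^b\to\Lambda^a\to N\to$ in which $a\geq1$ and the first map is right multiplication by a matrix over $J$. On $H_s$ this matrix induces a surjection $N^b\to N^a$. Hence $N=NJ$, which contradicts Nakayama's lemma.
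\end{proof}

For Theorem \ref{intro:two} we need one more consequence of these computations.

\begin{lemma}\label{lem:grade}
Let $A$ be an admissible local ring, and let $I$ be a proper ideal such that $A$ and $A':=A/I$ have finite global dimension. Let $c$ be the projective dimension of the left $A$-module $A'$. Then $\Ext^j_{A^{\op}}(T,A)=0$ for all $j<c$ and all finitely generated left $A'$-modules $T$.
\end{lemma}

\begin{proof}
Take $\Lambda=A$, so that $E=E_0$, and put $d':=\gl A'$. Lemma \ref{lem:top}, applied to $K\ot_AK\cong(K\ot_AA')\ot_{A'}K$, gives $d=c+d'$. The complex $Y:=E\ot_AA'$ is bounded with $J$-torsion homology, as in the proof of Theorem \ref{thm:amplitude}. Since $A'$ is admissible, $L:=\RHom_{A'}(K,A')$ has homology of finite length, and $\inf L\geq-d'$. By Lemma \ref{lem:duality}(3), $\RHom_{A'}(K,Y)\cong E\ot_AL$ has infimum at least $d-d'=c$. So $\inf Y\geq c$ by Lemma \ref{lem:torsion}. Thus $E\ot_AT\cong Y\ot_{A'}T$ has infimum at least $c$, and \eqref{eq:duality} gives the claim.
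\end{proof}

\section{Applications}

We prove Theorem \ref{intro:one} in a form which allows non-primitive idempotents. The hypothesis on $S_e$ below is the uniformity condition considered in \cite{BP} and \cite[Theorem 3.5(2)]{Kla}.

\begin{theorem}\label{thm:stratifying}
Let $R$ be a semiperfect noetherian basic ring and $e\neq0$ an idempotent. Suppose that $m(S,S_e)$ has the same finite value $d$ for all simple summands $S$ of $S_e$. Assume that $A_e$ is admissible, or that $e$ is primitive and $d\leq3$. The following are equivalent:
\begin{enumerate}
\item $\Tor_k^{\Gamma_e}(eR(1-e),(1-e)Re)=0$ for some $d-1$ consecutive integers $k\geq1$.
\item $\Tor_k^{\Gamma_e}(eR(1-e),(1-e)Re)=0$ for all large $k$.
\item The ideal $\langle1-e\rangle$ is stratifying.
\end{enumerate}
In this case $\gl A_e=d$ and $Y_e\cong\Ext^*_{A_e}(S_e,S_e)$, and if $A_e$ is artinian then $d=0$. If $\gl R<\infty$, the three conditions are equivalent to $\gl\Gamma_e<\infty$.
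\end{theorem}

\begin{proof}
All simple modules over $\Lambda_e$ have projective dimension $d$. By \eqref{eq:homology}, condition (1) says that $H_i\Lambda_e=0$ for $s<i<s+d$, for some $s\geq1$. Condition (2) says that $\Lambda_e$ is bounded. So (1) implies (2) by Lemma \ref{lem:gap}. Next, (2) implies (3) by Theorem \ref{thm:amplitude} or Proposition \ref{prop:three}, and (3) clearly implies (1).

If (3) holds, then $\Lambda_e\simeq A_e$, which gives the claims on $\gl A_e$ and $Y_e$. If $A_e$ is artinian, it has a simple submodule, and Lemma \ref{lem:top} yields $d=\sup(A_e\ot_{A_e}K)=0$. The last statement is Lemma \ref{lem:corner}.
\end{proof}

In particular, under these conditions $\Ext^k_R(S_e,S_e)$ is non-zero exactly for $0\leq k\leq d$. If $e$ is primitive and $A_e$ is commutative, then $A_e$ is a regular local ring of dimension $d$ and $Y_e$ is an exterior algebra on $d$ generators.

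We now prepare the proof of Theorem \ref{intro:two}. Call a DG ring $\Lambda$ \emph{totally regular} if $g\Lambda g$ is regular for every idempotent $g$. By Lemma \ref{lem:corner}, a regular $\Lambda$ is totally regular if and only if all $\Lambda\dq g$ are bounded. So total regularity passes to all $g\Lambda g$ and all $\Lambda\dq g$. By Proposition \ref{prop:admissible}, admissibility of $H_0$ passes to them as well.

Put $M_{ij}:=e_i\Lambda e_j$. For $i\neq j$ write $i\to j$ if $M_{ij}\not\simeq0$, and $i\leftrightarrow j$ if also $j\to i$.

\begin{lemma}\label{lem:two}
Let $\Lambda$ be totally regular with $A=H_0\Lambda$ admissible, and let $i\leftrightarrow j$. Then $M_{ij}$ has homology only in degree $0$. Moreover $I_{ij}:=e_iAe_jAe_i$ is a non-zero ideal of $e_iAe_i$ which annihilates no non-zero left ideal.
\end{lemma}

\begin{proof}
We may assume that $i=1$ and $j=2$ are the only vertices. Put $A_1:=e_1Ae_1$ and $I:=I_{12}$. By Theorem \ref{thm:amplitude} the DG rings $M_{11}$, $M_{22}$ and $\Lambda\dq e_2$ are discrete. So $A_1$ and $A_1/I$ have finite global dimension, and \eqref{eq:triangle} gives
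\[
M_{12}\ot_{M_{22}}M_{21}\simeq I
\]
as left modules over $M_{11}\simeq A_1$. Since $H_0M_{22}$ is local, (P3) and Nakayama's lemma show that $I\neq0$. So the left $A_1$-module $A_1/I$ has projective dimension $c\geq1$, and $\pdim I=c-1$. The case $j=0$ of Lemma \ref{lem:grade} now shows that $I$ annihilates no non-zero left ideal.

Let $K_1$ be the residue skew field of $A_1$, and let $p$ be the projective dimension of the left $M_{11}$-module $M_{12}$. The DG module $K_1\ot_{M_{11}}M_{12}$ has supremum $p$, and its homology has finite length over $H_0M_{22}$. By Lemma \ref{lem:top},
\[
c-1=\sup\bigl(K_1\ot_{M_{11}}M_{12}\ot_{M_{22}}M_{21}\bigr)=p+\pdim M_{21}\geq p.
\]

Suppose that $s:=\sup M_{12}\geq1$ and put $T:=H_sM_{12}$. Then $e_2Ae_1\cdot T\subseteq H_sM_{22}=0$, so $IT=0$. Lemma \ref{lem:grade} gives $\sup T^*\leq-c$. By (P2) the complex
\[
\RHom_{M_{11}^{\op}}(T,M_{12})\cong T^*\ot_{M_{11}}M_{12}
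\]
has supremum at most $p-c<0$. But the truncation morphism $T[s]\to M_{12}$ is a non-zero homology class of degree $s$, a contradiction.
\end{proof}

As in \cite[Theorem 3.9]{Kla}, the general case is reduced to a shortest oriented cycle.

\begin{proposition}\label{prop:connected}
Let $\Lambda$ be totally regular with $A=H_0\Lambda$ admissible. If the relation $\to$ is strongly connected, then $\Lambda$ is discrete. If in addition $A$ is artinian, then it is a skew field.
\end{proposition}

\begin{proof}
First note that $\leftrightarrow$ is transitive on distinct vertices. Indeed, if $i\leftrightarrow j\leftrightarrow l$, then $I_{ji}I_{jl}\neq0$ by Lemma \ref{lem:two}. So $e_iAe_l\neq0$, and symmetrically $e_lAe_i\neq0$.

We use induction on the number of vertices. By Theorem \ref{thm:amplitude} and Lemma \ref{lem:two} it suffices to show that $i\to j$ implies $j\to i$. Suppose not. Among all arrows $v_r\to v_0$ without a reverse arrow, and all paths $v_0\to v_1\to\dots\to v_r$, choose a pair with $r$ minimal. Then $r\geq2$, the $v_a$ are distinct, and $M_{v_av_b}\simeq0$ for $b>a+1$.

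Let $g$ be the sum of the vertices $v_0,\dots,v_r$ and put $\Lambda':=(g\Lambda g)\dq e_{v_1}$. By \eqref{eq:triangle}, $M'_{ij}:=e_i\Lambda'e_j$ is the cone of
\[
M_{iv_1}\ot_{M_{v_1v_1}}M_{v_1j}\longrightarrow M_{ij}.
\]
We look at the arrows of the cycle $v_0,v_2,\dots,v_r,v_0$ in turn.
\begin{itemize}
\item We have $M'_{v_0v_2}\simeq(M_{v_0v_1}\ot_{M_{v_1v_1}}M_{v_1v_2})[1]$. This is non-zero by (P3) and Nakayama's lemma, and it has no homology in degree $0$.
\item For $2\leq a<r$ we have $M_{v_1v_{a+1}}\simeq0$, so $M'_{v_av_{a+1}}\simeq M_{v_av_{a+1}}\not\simeq0$.
\item We cannot have both $v_r\to v_1$ and $v_1\to v_0$. Otherwise $v_1\leftrightarrow v_r$ by minimality of $r$, and $v_0\leftrightarrow v_r$ by transitivity. So $M'_{v_rv_0}\simeq M_{v_rv_0}\not\simeq0$.
\end{itemize}
Thus $\Lambda'$ is strongly connected and not discrete, and it has fewer vertices than $\Lambda$. This contradicts the induction hypothesis.

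If $A$ is artinian, each $e_iAe_i$ is artinian local of finite global dimension, hence a skew field. An arrow $i\leftrightarrow j$ would give it the non-zero proper ideal $I_{ij}$. So there is only one vertex.
\end{proof}

\begin{lemma}\label{lem:triangular}
Let $\Lambda$ be noetherian with $\pdim K<\infty$, and let $f$ and $g$ be idempotents with $f+g=1$. Then $f\Lambda g\simeq0$ if and only if $\Ext^*_\Lambda(fK,gK)=0$. If this holds and both $\Lambda\dq f$ and $\Lambda\dq g$ are bounded, then $\Lambda$ is bounded.
\end{lemma}

\begin{proof}
Let $f\Lambda g\simeq0$. The minimal resolution of $fK$ is built by repeatedly taking a projective cover of the lowest homology and passing to the cone. Inductively each cone $X$ satisfies $Xg\simeq0$, so only summands of $f\Lambda$ occur. By (P1), $\Ext^*_\Lambda(fK,gK)=0$.

Conversely, assume this vanishing. Then $fK\ot_\Lambda Kg=0$, so the minimal resolution of the left module $Kg$ involves only summands of $\Lambda g$. Hence $(\Lambda\dq g)\ot_\Lambda Kg=0$. Tensoring \eqref{eq:triangle}, taken for $g$, with $f\Lambda$ and $Kg$ gives $f\Lambda g\ot_{g\Lambda g}Kg\simeq fKg=0$. So $f\Lambda g\simeq0$ by (P1).

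For the last claim, \eqref{eq:triangle} shows that $f\Lambda\simeq f(\Lambda\dq g)$ is bounded. Also $g(\Lambda\dq f)$ is bounded, hence perfect over $\Lambda$. So the fibre $F:=g\Lambda f\ot_{f\Lambda f}f\Lambda$ of $g\Lambda\to g(\Lambda\dq f)$ is perfect. Since $F\ot_\Lambda Kg=0$, it is a finite extension of shifts of summands of $f\Lambda$. Therefore $F$ is bounded, and so is $g\Lambda$.
\end{proof}

The idempotent subrings \emph{sandwiched} between $\Gamma_e$ and $R$ are the rings $\Gamma_{e'}$ with $e'\in eRe$ idempotent. Every such $e'$ is conjugate to a sum of vertices of $e$, so it is enough to consider these sums.

\begin{theorem}\label{thm:sandwiched}
Let $R$ be a semiperfect noetherian basic ring of finite global dimension, and let $A_e$ be admissible. For each strongly connected component of the $\Ext^{>0}$-quiver of $S_e$, let $\varepsilon_a$ be the sum of its vertices. The following are equivalent:
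\begin{enumerate}
\item All idempotent subrings sandwiched between $\Gamma_e$ and $R$ have finite global dimension.
\item For every $a$ the ideal $\langle1-\varepsilon_a\rangle$ is stratifying, and all idempotent subrings of $A_{\varepsilon_a}$ have finite global dimension.
\end{enumerate}
In this case each $A_{\varepsilon_a}$ which is artinian is a skew field.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:corner}, (1) says that $\Lambda_{e'}$ is bounded for every sum $e'$ of vertices of $e$.

Assume (1). Then $\Lambda_{\varepsilon_a}$ is totally regular, and $H_0\Lambda_{\varepsilon_a}=A_{\varepsilon_a}$ is admissible as a factor ring of $A_e$. Its $\Ext^{>0}$-quiver is strongly connected. By Lemma \ref{lem:triangular} there is no decomposition $\varepsilon_a=f+g$ into non-zero idempotents with $f\Lambda_{\varepsilon_a}g\simeq0$. So the relation $\to$ is strongly connected. Proposition \ref{prop:connected} gives $\Lambda_{\varepsilon_a}\simeq A_{\varepsilon_a}$, and hence (2) and the last statement.

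Assume (2), so that each $\Lambda_{\varepsilon_a}\simeq A_{\varepsilon_a}$ is totally regular. We show that $\Lambda_{e'}$ is bounded by induction on the number of components which meet $e'$. If there is at most one, $\Lambda_{e'}$ is a derived quotient of some $\Lambda_{\varepsilon_a}$, and so it is bounded. Otherwise choose one of these components, say $\varepsilon_a$, from which no arrow leads to any of the others. Put $f:=e'\varepsilon_a$ and $g:=e'-f$. Then $\Ext^*_R(S_f,S_g)=0$, and both $\Lambda_{e'}\dq g\simeq\Lambda_f$ and $\Lambda_{e'}\dq f\simeq\Lambda_g$ are bounded by induction. So Lemma \ref{lem:triangular} applies.
\end{proof}

We finish with three examples. In them $\kk$ is a field, paths are composed from left to right, and $P_i:=e_iR$ has top $S_i$. The first shows that the conclusions of \cite{Kla} have to be modified when $A_e$ is not artinian.

\begin{example}\label{ex:order}
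Let $O:=\kk[[x_1,\dots,x_n]]$ and $I:=(x_{d+1},\dots,x_n)$ with $0\leq d<n$, and put
\[
R:=\begin{pmatrix}O&O\\ I&O\end{pmatrix}.
\]
Then $\Gamma_{e_1}\cong\Gamma_{e_2}\cong O$. The ideal $\langle e_2\rangle$ is stratifying with quotient $O/I$, so $Y_{e_1}$ is an exterior algebra on $d$ generators. By \cite[Proposition 4.3]{IP2}, $\gl R$ is finite. Thus all idempotent subrings of $R$ have finite global dimension. However, the $\Ext^{>0}$-quiver of $S_1\oplus S_2$ is strongly connected, and $S_1$ is not self-orthogonal for $d\geq1$.
\end{example}

\begin{example}\label{ex:sharp}
Let $d\geq2$. Take the cyclic quiver with arrows $\alpha_i\colon i\to i+1$ for $1\leq i<d$ and $\alpha_d\colon d\to1$. Let $R$ be its path algebra modulo the relations $\alpha_i\alpha_{i+1}=0$ for $1\leq i<d$, and let $e=e_1$. Then $A_e=\kk$, and $S_1$ has the minimal resolution
\[
0\to P_1\to P_d\to\dots\to P_2\to P_1.
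\]
So $m(S_e,S_e)=d$. The algebra $\Gamma_e$ is given by an oriented cycle on the vertices $2,\dots,d$ and has radical square zero. The modules $eR(1-e)$ and $(1-e)Re$ are simple, at the vertices $2$ and $d$ respectively. Hence $\Tor_k^{\Gamma_e}(eR(1-e),(1-e)Re)\neq0$ exactly when $d-1$ divides $k+1$. These groups vanish for $d-2$ consecutive values of $k$, but $\langle1-e\rangle$ is not stratifying.
\end{example}

\begin{example}\label{ex:counter}
Conjecture 4.7 of \cite{IP2} asserts that $\gl Y_e<\infty$ whenever $R$ and $\Gamma_e$ have finite global dimension and the $\Ext^1$-quiver of $S_e$ has no oriented cycle. Let $R$ be the $12$-dimensional algebra given by the cyclic quiver
\[
1\xrightarrow{\alpha}2\xrightarrow{\beta}3\xrightarrow{\gamma}4\xrightarrow{\delta}1
\]
with relations $\alpha\beta\gamma=0$ and $\gamma\delta=0$, and let $e=e_1+e_2+e_3$. The minimal resolutions of the simple modules are
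\begin{align*}
S_1&\colon\ 0\to P_1\to P_4\to P_2\to P_1, & S_2&\colon\ 0\to P_3\to P_2,\\
S_3&\colon\ 0\to P_1\to P_4\to P_3, & S_4&\colon\ 0\to P_1\to P_4.
\end{align*}
So $\gl R=3$, the ring $\Gamma_e$ is $\kk$, and the $\Ext^1$-quiver of $S_e$ is $1\to2\to3$. The radical of $Y_e$ is the sum of the one-dimensional spaces
\[
\Ext^1_R(S_1,S_2),\quad\Ext^1_R(S_2,S_3),\quad\Ext^2_R(S_3,S_1),\quad\Ext^3_R(S_1,S_1).
\]
Every product of two of them lies in a zero $\Ext$ group. Thus $Y_e$ has radical square zero and its quiver has a loop, so $\gl Y_e=\infty$. This disproves the conjecture.

Here $\langle1-e\rangle$ is not stratifying, since $Re_4\otimes_\kk e_4R$ has dimension $12$ and $Re_4R$ has dimension $6$. So the hypothesis on $m(S,S_e)$ in Theorem \ref{thm:stratifying} cannot be weakened to finiteness.
\end{example}

\end{document}
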